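\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\prt}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Shelf behind a quasi-simple dispersive shock wave and a square-root
correction to the number of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of solitons produced by a wide pulse is usually found, for integrable and
non-integrable equations alike, from a formula that involves only the dispersion law of
linear waves. We show, within Whitham modulation theory, that this formula is incomplete
for the generalized Korteweg--de Vries equation with nonlinear velocity
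$V_0(u)=6u+\eps G''(u)$, and we derive its leading correction. The soliton train leaves
behind a shelf of height $\eps\sigma(y)$, whose profile is given by quadratures. We prove
that $\sigma$ has the sign of $V_0'''$ whenever this derivative keeps one sign. A positive
shelf yields $\pi^{-1}\int\sqrt{\eps\sigma}\,dy$ further solitons, a relative correction
of order $\sqrt\eps$. A negative shelf turns into radiation that carries a fraction of
order $\eps$ of the mass. Neither effect becomes relatively smaller as the pulse is made
wider.
\end{abstract}

\maketitle

\begin{quotation}
A wide hump in a nonlinear dispersive medium steepens, develops oscillations, and finally
splits into solitons. For integrable equations the solitons can be counted by solving a
spectral problem. For other equations a rule is in use that needs nothing but the
dispersion law of small waves. We find that this rule misses an effect which is absent in
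the integrable case. As the solitons separate, they leave a low shelf behind them.
Depending on the sign of one derivative of the nonlinearity, the shelf either breaks up
into more solitons or disperses. The number of solitons in a hump grows as the square root
of its height, so even a weak departure from integrability changes the count by a
comparatively large amount.
\end{quotation}

\section{Introduction}

For the Korteweg--de Vries (KdV) equation, the number of solitons contained in a wide
positive pulse $u_0(x)$ is given by Karpman's quasi-classical
formula.\cite{karpman} Its extension to non-integrable equations,
\begin{equation}\label{N0}
  N_0=\frac1{2\pi}\int k_0[u_0(x)]\,dx ,
\end{equation}
was proposed in Refs.~\onlinecite{egkkk,egs}. Here $k_0(u)$ is the wave number that El's
method\cite{el} assigns to the small-amplitude edge of a dispersive shock wave (DSW) on
the background $u$. Kamchatnov\cite{kamch20} derived Eq.~(\ref{N0}) for quasi-simple DSWs
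by counting the oscillations that enter through this edge. The formula was tested on a
viscous fluid conduit\cite{maiden} and extended to two-component
pulses.\cite{kamch23} It is also the formula given for the generalized KdV equation in the
review Ref.~\onlinecite{kamch25}.

These works use the Whitham equations only in their limiting forms at the two edges. That
is enough if a Riemann invariant carries information unchanged across the DSW.
Benzoni-Gavage, Mietka and Rodrigues\cite{bmr} pointed out that such an extrapolation is
hard to justify when the modulation system has no Riemann invariants. Here we follow the
characteristics through the interior of the DSW and find what this does to the number of
solitons. The outcome is a new term, Eq.~(\ref{main}) below, which is not analytic in the
strength of the non-integrable perturbation.

Two earlier ideas are close to the mechanism. A single soliton in a dissipative or varying
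medium trails a shelf,\cite{km,kn} and such a shelf can break into new
waves.\cite{eg} Also, in Kodama's normal form theory the first obstacle to integrability
makes a collision of two solitons produce radiation and a small third
soliton.\cite{hk} In our problem the medium is uniform and conservative, an isolated
soliton has no shelf, and the effect is collective: the number of new solitons is
proportional to the total number.

\section{Formulation of the problem}

We study the equation that serves as the example in Ref.~\onlinecite{kamch20},
\begin{equation}\label{gkdv}
  u_t+V_0(u)u_x+u_{xxx}=0,\qquad V_0(u)=6u+\eps G''(u).
\end{equation}
The function $G$ is smooth, $G=O(u^4)$ as $u\to0$, and $0<\eps\ll1$. For $G\propto u^4$
this is the integrable Gardner equation. The dispersion law and the function entering
Eq.~(\ref{N0}) are
\begin{equation}\label{disp}
  \omega(u,k)=V_0(u)k-k^3,\qquad k_0(u)=\sqrt{\tfrac23V_0(u)} .
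\end{equation}
The pulse $u_0\ge0$ occupies the interval $[-l,0]$, has a single maximum $u_m$ (possibly
flat), and breaks at $x=t=0$. We use the Gurevich--Pitaevskii description,\cite{gp73}
which is the leading approximation for large $l$. Thus the limit $l\to\infty$ is taken
before $\eps\to0$. We make two assumptions.

(A) For $\eps=0$ the pulse generates one quasi-simple DSW.\cite{gkm} Its Riemann
invariants $r_1\le r_2\le r_3$ satisfy $r_1=0$ and $\prt_xr_2>0$ at all times. A
rectangular pulse is the standard example.

(B) For small $\eps$ the modulation solution exists. Outside a low-amplitude tail,
specified in Sec.~\ref{count}, it stays single-phase and resolves into solitons. There it
tends to the KdV solution as $\eps\to0$, uniformly enough for the limit to be taken under
integrals along the DSW.

Our main result is that the final number of solitons is
\begin{equation}\label{main}
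  N=N_0+\frac{\sqrt\eps}{\pi}\int_0^\infty\sqrt{\sigma_+(y)}\,dy+o(\sqrt\eps),
  \qquad \sigma_+=\max(\sigma,0).
\end{equation}
The function $\sigma$ is given by Eq.~(\ref{sigma}) in terms of the unperturbed KdV
solution. Both terms in Eq.~(\ref{main}) are proportional to $l$.

The characteristic relation (\ref{rel}) and the sign property of Sec.~\ref{shelf} are
proved from the Whitham equations with no further hypothesis. The count (\ref{main}) is
derived under (A) and (B). If $G$ does not vanish near $u=0$, it also uses one asymptotic
matching step, which is marked in Sec.~\ref{count}. We do not prove (B), nor the validity
of the Whitham approximation itself for non-integrable equations.

\section{General theory}

\subsection{Balance of waves}

We first repeat the count of Ref.~\onlinecite{kamch20} without assuming that the wave
number $k$ at the small-amplitude edge $x_L(t)$ equals $k_0(u)$. This edge moves with the
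group velocity $v_g=\prt\omega(u,k)/\prt k$, so the number of waves in a single-phase DSW
obeys\cite{gp87}
\[
  2\pi\,\dot N_{\rm DSW}=\omega(u,k)-kv_g .
\]
In the smooth region $x<x_L$ we have $u_t+V_0u_x=0$. Hence $k_0$ and
$\omega_0=\omega(u,k_0)=k_0^3/2$ satisfy $\prt_tk_0+\prt_x\omega_0=0$. The quantity
$N_{\rm sm}=(2\pi)^{-1}\int_{-\infty}^{x_L}k_0\,dx$ starts from $N_0$ and obeys
\[
  2\pi\,\dot N_{\rm sm}=k_0v_g-\omega_0 .
\]
The sum of the right-hand sides is $\omega(u,k)-\omega(u,k_0)-(k-k_0)v_g$. This is a
Weierstrass excess function, and it is nonnegative for any dispersion law concave in $k$.
For Eq.~(\ref{disp}) we obtain the exact balance
\begin{equation}\label{bal}
  N_{\rm DSW}+N_{\rm sm}=N_0+\frac1{2\pi}\int_0^t(k-k_0)^2(2k+k_0)\,dt .
\end{equation}
So, for any $\eps$, $N_0$ is a lower bound for the final number of waves in a DSW that
stays single-phase and absorbs the pulse. An error $O(\eps)$ in the edge wave number
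changes the count only by $O(\eps^2)$ over a bounded time. The larger correction in
Eq.~(\ref{main}) has a different origin.

\subsection{The slow characteristic family}

Put $F=u^3+\eps G$. A periodic wave $u(x-Vt)$ satisfies
\[
  \tfrac12u_x^2=Q(u)=z_0+z_1u+\tfrac12Vu^2-F(u).
\]
Let $W(z_0,z_1,V)=\oint\sqrt{2Q}\,du$, so that $L=W_{z_0}=2\pi/k$ is the wavelength. With
$D=\prt_t+V\prt_x$, the conservation of waves and the averaged conservation laws for $u$
and $u^2$ take Whitham's form\cite{whitham}
\begin{equation}\label{wh}
  DW_{z_0}=L\,\prt_xV,\qquad DW_{z_1}=-L\,\prt_xz_1,\qquad DW_V=L\,\prt_xz_0 .
\end{equation}
We identify a tangent vector $(a_0,a_1,a_2)$ to the space of $z=(z_0,z_1,V)$ with the
change $P=a_0+a_1u+a_2u^2/2$ that it causes in $Q$. Introduce the constant bilinear form
\[
  (P,\tilde P)=a_0\tilde a_2+a_2\tilde a_0-a_1\tilde a_1 .
\]
Then Eqs.~(\ref{wh}) state that $W''(P,Dz)=L\,(P,z_x)$ for every $P$, where $W''$ is the
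Hessian. Consequently, if $W''(e_i,\cdot)=\Lambda_i(e_i,\cdot)$, then
\begin{equation}\label{char}
  (e_i,dz)=0\quad\text{along}\quad \frac{dx}{dt}=v_i=V-\frac{L}{\Lambda_i}.
\end{equation}

Let $u_1<u_2<u_3$ be the roots of $Q$ that continue those of the KdV cubic. The wave
oscillates between $u_2$ and $u_3$. As coordinates we use
\[
  r_1=\tfrac12(u_1+u_2),\qquad r_2=\tfrac12(u_1+u_3),\qquad r_3=\tfrac12(u_2+u_3),
\]
and we write $\delta=r_3-r_2$ and $\prt_i=\prt/\prt r_i$. For $\eps=0$ the $r_i$ are
Riemann invariants. For any $\eps$ the soliton limit is $\delta=0$, and there $r_1$ is the
background level.

The substitution $u=r_1+r_2+r_3-2\la$, with $r_1\le\la\le r_2$, gives
\begin{equation}\label{Q}
  Q=8R\,\Phi,\qquad R=b_1b_2b_3,\qquad b_i=\la-r_i,\qquad \Phi=1+\eps\phi(u).
\end{equation}
Here $\phi(u)=G[u_1,u_2,u_3,u]$, and square brackets denote divided differences. Primes on
$\phi$ mean derivatives in $u$. Angular brackets denote the average over the KdV wave,
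that is, with weight $d\la/\sqrt R$. For a cyclic permutation $(i,j,n)$ of $(1,2,3)$
define
\begin{gather*}
  \Delta_i=(r_i-r_j)(r_i-r_n),\qquad p_i=b_i^2-\Delta_i,\qquad P_i=4p_i,\\
  X_n=\av{b_ib_j},\qquad \Psi_n=\av{p_n\phi'}/\av{p_n},\qquad \Psi_0=\phi[u_1,u_2].
\end{gather*}
Note that $X_1>0$ and $X_2,X_3<0$. Appendix~\ref{appA} shows that
\begin{gather}
  (P_i,P_j)=0,\qquad (P_i,P_i)=-16\Delta_i,\label{i1}\\
  W''(P_i,P_j)=-12\eps LX_n\Psi_n+O(\eps^2),\qquad
  \Lambda_i-\Lambda_j=\frac{3LX_n}{4\Delta_1\delta}+O(\eps).\label{i2}
\end{gather}
Thus the $P_i$ are the eigenvectors for $\eps=0$, and to first order
\begin{equation}\label{evec}
  e_i=P_i+\sum_{j\ne i}\frac{W''(P_i,P_j)}{(\Lambda_i-\Lambda_j)(P_j,P_j)}\,P_j .
\end{equation}

It remains to expand $dz$ in this basis. The quadratic polynomial $dQ$ takes the value
$-Q'(u_i)\,du_i$ at $u_i$. Hence $dQ=\sum_i\Phi(u_i)(u-u_j)(u-u_n)\,du_i$. Since
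$(u-u_j)(u-u_n)$ equals $(P_1+P_2)/2$, $(P_1+P_3)/2$, $(P_2+P_3)/2$ for $i=1,2,3$, we get
$dQ=\sum_i\vartheta_iP_i$ with $\vartheta_{2,3}=dr_{2,3}+O(\eps)$ and
\[
  \vartheta_1=\tfrac12[\Phi(u_1)\,du_1+\Phi(u_2)\,du_2]
  =[1+O(\eps)]\,dr_1+\eps\Psi_0\,\delta\,d\delta .
\]
By Eqs.~(\ref{i1})--(\ref{evec}), the condition $(e_1,dz)=0$ is
$\vartheta_1+\eps\delta(\Psi_3\vartheta_2-\Psi_2\vartheta_3)=O(\eps^2)$. So along the
slow characteristics $dx/dt=v_1$ we have
\begin{equation}\label{rel}
  dr_1=\eps\,\Omega+O(\eps^2),\qquad
  \Omega=\delta\,\big[(\Psi_2-\Psi_0)\,dr_3-(\Psi_3-\Psi_0)\,dr_2\big].
\end{equation}
The coefficients of $\Omega$ are bounded up to both edges, by Eq.~(\ref{parts}) below. For
$G=u^4$ all the $\Psi$ equal one and $\Omega=0$, as it should be for the Gardner equation.

\subsection{The shelf}\label{shelf}

Each slow characteristic enters the DSW through the soliton edge, where $r_1=0$. We label
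it by the coordinate $y>0$ of its entry point. By Eq.~(\ref{rel}), $r_1=O(\eps)$
throughout, so $\Omega$ may be evaluated at $r_1=0$ on the KdV solution. At the
small-amplitude edge $k^2=-Q''(u)=4(u-r_1)\Phi(u)$, so $k-k_0=O(\eps)$.

In the KdV solution, $\dot r_2=(v_1-v_2)\prt_xr_2<0$ along a slow characteristic. As
$t\to\infty$ the solitons separate and outrun it, so that $r_3\to0$ and $r_2/r_3\to1$. Its
image in the $(r_2,r_3)$ plane is therefore an arc that leaves the diagonal, runs above
it, and ends at the origin. Let $D_y$ be the region between this arc and the diagonal.
Since $\Omega$ vanishes on the diagonal, Green's formula shows that $r_1$ ends with the
value $\eps\sigma(y)$, where
\begin{gather}
  \sigma(y)=\iint_{D_y}\cC\,dr_2\,dr_3,\label{sigma}\\
  \cC=\prt_2[\delta(\Psi_2-\Psi_0)]+\prt_3[\delta(\Psi_3-\Psi_0)]
  \quad\text{at }r_1=0 .\label{C}
\end{gather}

Once the solitons have separated, $r_1$ is the level of the field between them, and
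$v_1=V_0(r_1)=O(\eps)$. Thus for $1\ll t/l\ll1/\eps$ the train leaves behind an almost
motionless shelf of height $\eps\sigma(y)$. The following property, proved in
Appendix~\ref{appB}, fixes its sign.

\emph{If $G^{(5)}\ge0$ on the interval $(r_3-r_2,\,r_3+r_2)$ swept by the wave, then
$\cC(r_2,r_3)\ge0$. The inequality is strict unless $G^{(5)}$ vanishes identically there.}

Now $\cC$ is linear in $G$, and $V_0'''=\eps G^{(5)}$. Hence, for every pulse of class
(A), the shelf is positive if $V_0'''>0$ on $(0,2u_m)$ and negative if $V_0'''<0$ there.

\section{Example}

Take $G=u^5$, so that $V_0=6u+20\eps u^3$ and $V_0'''=120\eps$. Then
$\phi'=u_1+u_2+u_3+2u$. At $r_1=0$ this gives $\Psi_n-\Psi_0=2U_n$, where
$U_n=\av{p_nu}/\av{p_n}$. Put $m=r_2/r_3$ and
\begin{equation}\label{rho}
  \rho(m)=\frac{X_3}{X_2}=\frac{\av{\la(r_2-\la)}}{\av{\la(r_3-\la)}}
  =\frac{(2-m)E-2(1-m)K}{(1-m)K-(1-2m)E},
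\end{equation}
where $K(m)$ and $E(m)$ are the complete elliptic integrals. The middle expression shows
that $0<\rho<m$. Reducing moments by means of $\av{R_\la}=\av{\la R_\la+2R}=0$, we find
\[
  U_2=r_3\Big(1-\frac m5+\frac{4\rho}5\Big),\qquad
  U_3=r_3\Big(m-\frac15+\frac{4m}{5\rho}\Big).
\]
The standard derivatives of $K$ and $E$ give
$2m(1-m)\,d\rho/dm=m-2(1-m)\rho-\rho^2$. Equation~(\ref{C}) then becomes
\begin{equation}\label{C5}
  \cC=\frac{4r_3(m+\rho)^2}{5m\rho^2}\,\big[m-2(1-m)\rho-\rho^2\big].
\end{equation}
The independent formula (\ref{CB}) leads to the same expression.

As a further check, at $m=0$ we have $U_2=r_3=u$. Along the small-amplitude edge
Eq.~(\ref{rel}) thus reads $dr_1=2\eps u^2du$. There $k^2=4(u-r_1)+16\eps u^3$, so this
relation says that $k^2-\frac23V_0(u)$ is constant. This is the known edge
invariant.\cite{el,kamch20} The new information lies in the interior of the DSW.

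The region $D_y$ is explicit if the pulse has a vertical front, that is, if $u_0$ is
nondecreasing on $(-l,0)$. Let $\cN(\la)=\pi^{-1}\int\sqrt{(u_0-\la)_+}\,dx$ be Karpman's
counting function. Appendix~\ref{appC} shows that, for any $G$, $D_y$ is the part of the
triangle $0<r_2<r_3<u_m$ where $Y>y$. Here
\begin{equation}\label{Y}
  Y(r_2,r_3)=\sqrt{r_2r_3}\int_{r_3}^\infty[\cN(r_3)-\cN(\la)]\,
  \frac{(\beta\la-r_2r_3)\,d\la}{[\la(\la-r_2)(\la-r_3)]^{3/2}},
  \qquad \beta=\frac{r_2+\rho r_3}{1+\rho},
\end{equation}
and $0<Y\le\frac l2\sqrt{m/(1-m)}$. Equations (\ref{sigma}), (\ref{C5}) and (\ref{Y})
determine the shelf completely. We note three consequences.

First, $\sigma$ is positive and decreasing, and its largest value is the integral of
$\Omega$ around the triangle:
\[
  \sigma(0)=u_m^3\Big[2\int_0^1(1-m)\frac{U_3}{r_3}\,dm-\frac23\Big].
\]
By Eq.~(\ref{parts}), for $r_3=1$ we have $U_3=3+m-4\la_*$, where $\la_*$ is the mean of
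$\la$ on $(0,m)$ with weight $\sqrt{\la(m-\la)/(1-\la)}$. Comparison with the weights
$\sqrt{\la(m-\la)}$ and $\sqrt\la$ gives $m/2<\la_*<3m/5$. Hence
\begin{equation}\label{height}
  \tfrac{28}{15}\,u_m^3<\sigma(0)<2u_m^3 .
\end{equation}

Second, $\cC=O[(1-m)\ln(1-m)]$ as $m\to1$. With the bound on $Y$ this gives
$\sigma=O(y^{-4}\ln y)$, so the integral in Eq.~(\ref{main}) converges.

Third, $\int\sigma\,dy=\iint\cC\,Y\,dr_2\,dr_3$ is linear in $\cN$. Any such $\cN$ is a
superposition of the counting functions of rectangular pulses. By scaling,
\begin{equation}\label{mass}
  \int_0^\infty\sigma\,dy=C_M\int u_0^3\,dx ,
\end{equation}
where $C_M>0$ is the value of $\iint\cC\,Y\,dr_2\,dr_3$ for the unit rectangle
$l=u_m=1$.

\section{Formula for the number of solitons}\label{count}

Suppose first that $G=0$ for $|u|<u_*$, and fix $0<\eta<\min(u_*/2,u_m)$. Let $\Gamma$ be
the following curve in the $(x,t)$ plane. It starts at the point of the rear slope where
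$u_0=\eta$. It follows the characteristic $u=\eta$ of the smooth region until it meets the
small-amplitude edge at a time $t_\eta$. It then continues inside the DSW as the fast
characteristic $r_3=\eta$.

To the left of $\Gamma$ we have $|u|<u_*$, so Eq.~(\ref{gkdv}) is exactly the KdV
equation. This region is the tail excluded in (B). It may become multiphase and may
contain radiation. We count waves to the right of $\Gamma$ and eigenvalues to its left.

We use the following facts of KdV theory.\cite{ffm,ll} Let $\cP/\pi$ be the number of
negative eigenvalues of $-\prt_x^2-u$ per unit length. For modulations with any number of
phases it obeys a conservation law $\cP_t+\cJ_x=0$, and $\pi^{-1}\int\cP\,dx$ is the
number of solitons that eventually emerge. In a smooth region with $u\ge0$,
\[
  \cP=\sqrt u=k_0/2,\qquad \cJ=\omega_0/2 .
\]
In a single-phase region with $r_1\le0\le r_2$, zero lies in the spectral gap, and
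$\cP=k/2$, $\cJ=kV/2$. If $r_1>0$, then
\begin{equation}\label{PJ}
  \cP=\frac k2+\int_0^{r_1}\frac{(\av\la-s)\,ds}{2\sqrt{(r_1-s)(r_2-s)(r_3-s)}},
  \qquad \cJ=V\cP-4\sqrt{r_1r_2r_3}.
\end{equation}

At large times the waves near $\Gamma$ are separated solitons, and those on its right are
faster. The two sides then evolve independently, and their counts add. The initial values
of the two counts sum to $N_0$. Their fluxes through the smooth part of $\Gamma$ cancel.
With the balance (\ref{bal}) we obtain the identity
\begin{multline}\label{exact}
  N=N_0+\frac1{2\pi}\int_0^{t_\eta}(k-k_0)^2(2k+k_0)\,dt\\
  +\frac1\pi\int_{\Gamma,\;t>t_\eta}
  \Big[\Big(\cP-\frac k2\Big)dx-\Big(\cJ-\frac{kV}2\Big)dt\Big].
\end{multline}
The first integral is $O(\eps^2)$. The integrand of the second vanishes where
$r_1\le0\le r_2$. The case $r_2<0$ can occur only on a short piece of $\Gamma$ next to the
edge, and it contributes $O(\eps)$. Where $r_1>0$, Eq.~(\ref{PJ}) turns the integrand into
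\begin{equation}\label{integrand}
  \Big(\cP-\frac k2\Big)(dx-Vdt)+4\sqrt{r_1r_2r_3}\,dt
  \simeq\sqrt{r_1}\;\gamma\,(dx-v_1dt).
\end{equation}
Here $\gamma=\av\la/\sqrt{r_2r_3}$, and we used $v_1=V-4r_2r_3/\av\la$ at $r_1=0$.

The form $\gamma(dx-v_1dt)$ is closed on the unperturbed solution, since it is the
coefficient of $\sqrt{r_1}$ in a conservation law. It vanishes along slow characteristics.
It equals $dx$ at the soliton edge, where $\gamma=1$ and $v_1=0$. Therefore
\begin{equation}\label{dy}
  \gamma\,(dx-v_1dt)=dy .
\end{equation}
Once a slow characteristic has reached $\Gamma$, $\Omega$ vanishes along it, so on
$\Gamma$ we have $r_1=\eps\sigma(y)+o(\eps)$. As we move along $\Gamma$, the label $y$
runs from $0$ to $\infty$. Substituting Eqs.~(\ref{integrand}) and (\ref{dy}) into
Eq.~(\ref{exact}) gives Eq.~(\ref{main}).

The left-hand side of Eq.~(\ref{integrand}) is positive on $\Gamma$, because $\cP>k/2$ and
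$dx/dt=v_3>V$. By Fatou's lemma, Eq.~(\ref{main}) therefore holds as a lower bound for $N$
even if the convergence in (B) is not uniform as $y\to\infty$.

For a general $G$ we use a matching argument. Take $\eta=M\eps$, and let $M\to\infty$
after $\eps\to0$. The slow characteristics then cross $\Gamma$ at times of order
$y/\eta$, before the shelf has had time to break. To the left of $\Gamma$ the field is
$O(\eps)$ and holds $O(\sqrt\eps)$ solitons. There the KdV equation applies with a
relative error that tends to zero, so the KdV count is in error by $o(\sqrt\eps)$. This
again gives Eq.~(\ref{main}).

Among separated solitons $\gamma\to1$, so $y$ measures distance along the shelf. The new
term in Eq.~(\ref{main}) is thus Karpman's formula applied to the shelf. Together with the
sign property, it gives two cases.
\begin{itemize}
\item If $V_0'''>0$ on $(0,2u_m)$, then $N$ exceeds $N_0$ by a fraction of order
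$\sqrt\eps$.
\item If $V_0'''<0$ there, then $N=N_0+o(\sqrt\eps)$, but the pulse does not turn into
solitons alone. The shelf becomes radiation of negative mass $\eps\int\sigma\,dy$, and the
ratio of this mass to that of the pulse is independent of $l$.
\end{itemize}

No other choice of $k_0$ based on the dispersion law over the range of $u_0$ can repair
Eq.~(\ref{N0}). To see this, take a rectangular pulse and let $G=0$ for $u\le u_m$ and
$G^{(5)}>0$ for $u>u_m$. On the range of $u_0$ the dispersion law is exactly that of KdV.
Yet $\sigma>0$, so $N$ exceeds the KdV value at order $\sqrt\eps$. This example does not
need the matching step.

For the example $G=u^5$ and a pulse with a vertical front, the inequality
$\sqrt\sigma\ge\sigma/\sqrt{\sigma(0)}$ and Eqs.~(\ref{height}) and (\ref{mass}) give, to
leading order,
\[
  N-N_0\ge\frac{C_M}{\pi}\sqrt{\frac{\eps}{2u_m^3}}\int u_0^3\,dx .
\]
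For a rectangular pulse Eq.~(\ref{main}) reads
\begin{equation}\label{box}
  \frac N{N_0}\simeq1+C\,u_m\sqrt{\frac{V_0'''(0)}{120}},\qquad
  C=\int_0^\infty\sqrt{\sigma_1(y)}\,dy ,
\end{equation}
where $\sigma_1$ is the shelf of the unit rectangle and $0<C<\infty$.

Equation (\ref{box}) also describes weak pulses for any smooth $V_0=6u+O(u^2)$ with
$V_0'''(0)>0$. Indeed, after scaling $u$ by $u_m$, the quartic and quintic terms of $F$
are of orders $u_m$ and $u_m^2$. For quartic $F$ the sum $u_1+u_2$ is an exact Riemann
invariant,\cite{gardner} so the leading source in Eq.~(\ref{rel}) comes from the quintic
term. The relative correction (\ref{box}) is then of first order in $u_m$. This is the
same order at which Eq.~(\ref{N0}) first differs from Karpman's formula.

\section{Conclusion}

Within Whitham theory, Eq.~(\ref{N0}) counts the primary soliton train accurately, and the
balance (\ref{bal}) explains why. It is not the total number of solitons for a
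non-integrable equation. The slow characteristics change the background as they cross the
DSW, and the resulting shelf (\ref{sigma}) gives either the additional solitons
(\ref{main}) or a macroscopic amount of radiation. The sign of $V_0'''$ decides between
the two.

The secondary solitons are small and late. In the example their amplitudes are below
$4\eps u_m^3$, they form at times of order $l/(\eps u_m^3)$, and they are numerous only if
$l\sqrt{\eps u_m^3}\gg1$. Our result therefore does not conflict with the agreement, to
within one or two solitons, reported for the conduit system in Ref.~\onlinecite{maiden}.
We have not carried out numerical simulations. The most direct test would be to measure
the height (\ref{height}) of the shelf before it breaks.

\appendix

\section{Matrix elements}\label{appA}

In terms of $u$ we have $P_i=(u-r_j-r_n+r_i)^2-4\Delta_i$. For two polynomials
$(u-a)^2-c$ and $(u-\tilde a)^2-\tilde c$ the bilinear form equals
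$2[(a-\tilde a)^2-c-\tilde c]$. Since $\Delta_i+\Delta_j=(r_i-r_j)^2$, Eq.~(\ref{i1})
follows.

We also have $p_n=R_\la-2b_ib_j$, and direct differentiation gives
\begin{equation}\label{ids}
  \prt_\la\frac{p_n}{\sqrt R}=\frac{p_ip_j}{2R^{3/2}},\qquad
  \prt_\la\frac{\sqrt R}{b_i}=\frac{p_i}{2b_i\sqrt R},\qquad
  \prt_\la^3\sqrt R=-\frac{3p_1p_2p_3}{8R^{5/2}} .
\end{equation}
Integrals over $(r_1,r_2)$ are understood as Hadamard finite parts, so integration by
parts produces no boundary terms. In particular, for any smooth $\psi(u)$,
\begin{equation}\label{parts}
  \av{p_n\psi}=\av{4R\psi'-2b_ib_j\psi},\qquad \av{p_n}=-2X_n,\qquad X_1+X_2+X_3=0 .
\end{equation}
From $W''(P,\tilde P)=-\oint P\tilde P(2Q)^{-3/2}du$ and the first identity (\ref{ids}),
\[
  W''(P_i,P_j)=-\int\frac{p_ip_j\,d\la}{(R\Phi)^{3/2}}
  =6\int\frac{p_n\Phi'}{\Phi^{5/2}}\,\frac{d\la}{\sqrt R}.
\]
This is the first formula (\ref{i2}).

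For $\eps=0$ we have $P_i=\prt_iQ$ and $L=\int d\la/\sqrt R$. Moreover
$\prt_iL=W''(1,P_i)=\Lambda_i(1,P_i)=2\Lambda_i$. The second identity (\ref{ids}) then
gives
\[
  \Lambda_i=\tfrac12\prt_iL=\frac{L\av{b_i}}{4\Delta_i}.
\]
Averaging $3b_1b_2-R_\la=(r_3-r_2)b_1+(r_3-r_1)b_2$ and its cyclic permutations yields the
second formula (\ref{i2}).

Finally, $R^{-1/2}$, and hence $L$, satisfies the Euler--Poisson--Darboux equations
\begin{equation}\label{epd}
  2(r_i-r_j)\,\prt_i\prt_jL=\prt_iL-\prt_jL .
\end{equation}

\section{Sign of the shelf}\label{appB}

\emph{A second formula for $\cC$.} Let $T=W'''(e_1,e_2,e_3)$. Differentiate the eigenvalue
equation for $e_1$ along $e_2$ and evaluate it on $e_3$. This gives
$(\nabla_{e_2}e_1,e_3)=T/(\Lambda_1-\Lambda_3)$, and likewise with 2 and 3 exchanged. So
the exterior derivative of the form $(e_1,dz)$, evaluated on $(e_2,e_3)$, equals
\[
  T\Big(\frac1{\Lambda_1-\Lambda_3}-\frac1{\Lambda_1-\Lambda_2}\Big).
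\]
By Eq.~(\ref{rel}) it also equals $16\Delta_1\eps\,\cC$ to first order. With
Eq.~(\ref{i2}) we get $\eps\,\cC=\delta X_1T/(12LX_2X_3)$, and the coefficient of $T$ is
positive.

To compute $T$ we insert Eq.~(\ref{evec}). The third identity (\ref{ids}) gives
\[
  W'''(P_1,P_2,P_3)=\frac34\int\frac{p_1p_2p_3\,d\la}{(R\Phi)^{5/2}}
  =40\eps L\av{R\phi'''}+O(\eps^2).
\]
The remaining terms involve $W'''(P_j,P_j,P_n)=(P_j,P_j)\,\prt_n\Lambda_j$ at $\eps=0$. By
Eq.~(\ref{epd}), $\prt_n\Lambda_j=(\Lambda_j-\Lambda_n)/[2(r_j-r_n)]$. With
$Z_i=X_i/(r_j-r_n)$, we collect the terms and obtain
\begin{equation}\label{CB}
  \cC=\frac{\delta X_1}{12X_2X_3}\av{40R\phi'''+\Pi\phi'},\qquad
  \Pi=3\sum_{\rm cyclic}\frac{Z_i-Z_j}{X_n}\,p_n .
\end{equation}

By scaling we may take $(r_1,r_2,r_3)=(0,m,1)$. Put $\mu=m-\la$ and $\nu=1-\la$, so that
$R=\la\mu\nu$ and $u-u_1=2\nu$. With $\rho$ from Eq.~(\ref{rho}),
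\[
  \Pi=\frac{3(m+\rho)}m\Big[-\frac{p_1}{1+\rho}-\frac{p_2}\delta
  +\frac{m\,p_3}{\delta\rho}\Big].
\]
Since $\av\Pi=0$, integration by parts gives
\begin{equation}\label{TK}
  \frac T\eps=\int_0^m\cK\,\phi''\,d\la,\qquad \cK=20f+2S,\qquad
  f=\prt_\la\sqrt R,\qquad S=\int_0^\la\frac{\Pi\,d\la}{\sqrt R}.
\end{equation}

\emph{The kernel $\cK$ changes sign exactly once.} Let $I=\int_0^\la\nu\,d\la/\sqrt R$. We
show that $S/I$ and $f/I$ both decrease.

Write the square bracket in $\Pi$ as $c_2\nu^2+c_1\nu+c_0$. Since $\rho<m$,
\[
  c_2=-\frac1{1+\rho}+\frac{m-\rho}{\delta\rho}>-1,\qquad
  c_0=-\frac\delta{1+\rho}-1-\frac m\rho<-1 .
\]
Hence $c_2-c_0/\nu^2>0$ for $0<\nu\le1$, and $\Pi/\nu$ decreases with $\la$. So does its
running weighted mean $S/I$.

Next put $h=-f_\la/I_\la$, $w=\mu/\nu$ and $\tau=\la/\mu$. Differentiation gives
\[
  4h=\frac1\tau+\tau(1-w)^2+2(1+w).
\]
The ratio $f/I$ decreases if $hI>-f$. We have $I\ge2\sqrt{\la/m}$, because
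$\nu/\mu\ge1/m$. We also have $-f<\sqrt\la\,(1+w)/(2\sqrt w)$. It therefore suffices that
\[
  4h\ge(1+w)\sqrt{m/w}.
\]
For $w\ge1/4$ this holds because $\sqrt{m/w}\le2$. For $w<1/4$ it follows from
$\sqrt{m/w}\le\sqrt{1+\tau}\le2+\tau/4$ and $(1+w)/4<(1-w)^2$.

Thus $\cK/I$ is strictly decreasing. It tends to $+\infty$ at $\la=0$ and to $-\infty$ at
$\la=m$, so it has a single zero. Let $\hat u$ be the corresponding value of $u$. Since
$u$ decreases with $\la$, we have $\cK>0$ for $u>\hat u$ and $\cK<0$ for $u<\hat u$.

\emph{Conclusion of the proof.} Equation (\ref{TK}) holds for any $\phi$ that is smooth on
$[u_2,u_3]$. If $\phi=1/(u-u_1)$, then $Q$ in Eq.~(\ref{Q}) is again a cubic polynomial,
and $T=0$. Hence $\int_0^m\cK\,(u-u_1)^{-3}d\la=0$. With $H=(u-u_1)^3\phi''$ we may
therefore write
\begin{equation}\label{TH}
  \frac T\eps=\int_0^m\cK\;\frac{H(u)-H(\hat u)}{(u-u_1)^3}\,d\la .
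\end{equation}
Differentiating $(u-u_1)\phi=G[u_2,u_3,u]-G[u_2,u_3,u_1]$ three times gives
\[
  H'(u)=6(u-u_1)^2\,G[u_2,u_3,u,u,u,u].
\]
The last factor is an integral of $G^{(5)}$ over $(u_2,u_3)$ with a positive weight. If
$G^{(5)}\ge0$, then $H$ is nondecreasing and the integrand in Eq.~(\ref{TH}) is
nonnegative. If also $G^{(5)}\not\equiv0$, then $H$ is strictly increasing and $T>0$. This
proves the sign property.

\section{Slow characteristics for a pulse with a vertical front}\label{appC}

In the generalized hodograph method,\cite{tsarev,gke} the KdV modulation is determined by
\[
  \prt_2\Theta=\prt_3\Theta=0,\qquad \Theta=\frac{x-Vt-\cW}{L},\qquad V=2(r_1+r_2+r_3),
\]
where $\cW$ solves Eq.~(\ref{epd}). For a pulse with a vertical front,
\[
  \cW=\int_{r_3}^{u_m}\frac{\cN(\la)\,d\la}{\sqrt{R(\la)}} .
\]
Indeed, $\cW=0$ at $r_3=u_m$, which matches the fan $x=v_2t$. At $r_1=r_2=0$ a rectangular
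pulse gives $\cW=l(\sqrt{u_m/r_3}-1)$. Then $x-6r_3t=\cW+2r_3\prt_3\cW=-l$, which is the
rarefaction wave. Other rear profiles follow by superposition.

Consider $-2\sqrt{r_2r_3}\,L\,\prt_1\Theta$ at $r_1=0$. Both $L$ and $L\Theta$ solve
Eq.~(\ref{epd}). Together with $\prt_j\Theta=0$ this gives
\[
  \prt_j(L\,\prt_1\Theta)=-\frac{L\,\prt_1\Theta}{2r_j},\qquad j=2,3 .
\]
So our quantity is stationary in $r_2$ and $r_3$. Its differential comes only from the
explicit dependence on $x$ and $t$, and equals $\gamma(dx-v_1dt)$. It vanishes on the
small-amplitude edge, so by Eq.~(\ref{dy}) it is the label $y$.

By Eqs.~(\ref{i2}) and (\ref{parts}), $\sum_nX_n=\sum_nX_n\prt_nL=0$. We can therefore
eliminate $x$ and $t$:
\[
  y=\frac{2\sqrt{r_2r_3}}{X_1}\sum_nX_n\,\prt_n\cW .
\]
Now use $\sum_nX_n/b_n=X_1(r_2r_3-\beta\la)/R$. A constant may be subtracted from $\cN$ on
$(r_3,\infty)$ without changing the result, because $\int_{r_3}^\infty d\la/\sqrt R=L$.
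Subtracting $\cN(r_3)$ gives $y=Y(r_2,r_3)$, with $Y$ as in Eq.~(\ref{Y}).

Since $r_2<\beta<(r_2+r_3)/2$, we have $0<\beta\la-r_2r_3\le r_3(b_2+b_3)/2$ for
$\la>r_3$. Hence $Y>0$, and an integration by parts gives
\[
  Y\le\sqrt{r_2}\int_{r_3}^{u_m}\frac{|d\cN/d\la|\,d\la}{\sqrt{b_2b_3}}
  \le\frac l2\sqrt{\frac{r_2}{\delta}} .
\]

\begin{thebibliography}{99}
\bibitem{karpman} V. I. Karpman, Phys. Lett. A \textbf{25}, 708 (1967).
\bibitem{egkkk} G. A. El, A. Gammal, E. G. Khamis, R. A. Kraenkel, and A. M. Kamchatnov,
Phys. Rev. A \textbf{76}, 053813 (2007).
\bibitem{egs} G. A. El, R. H. J. Grimshaw, and N. F. Smyth, Physica D \textbf{237}, 2423
(2008).
\bibitem{el} G. A. El, Chaos \textbf{15}, 037103 (2005).
\bibitem{kamch20} A. M. Kamchatnov, Chaos \textbf{30}, 123148 (2020); arXiv:2008.09786.
\bibitem{maiden} M. D. Maiden, N. A. Franco, E. G. Webb, G. A. El, and M. A. Hoefer,
J. Fluid Mech. \textbf{883}, A10 (2020).
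\bibitem{kamch23} A. M. Kamchatnov, ``Asymptotic theory of not completely integrable
soliton equations,'' arXiv:2305.12346.
\bibitem{kamch25} A. M. Kamchatnov, ``Asymptotic integrability and its consequences,''
arXiv:2501.15143.
\bibitem{bmr} S. Benzoni-Gavage, C. Mietka, and L. M. Rodrigues, Nonlinearity \textbf{34},
578 (2021).
\bibitem{km} V. I. Karpman and E. M. Maslov, Sov. Phys. JETP \textbf{48}, 252 (1978).
\bibitem{kn} C. J. Knickerbocker and A. C. Newell, J. Fluid Mech. \textbf{98}, 803 (1980).
\bibitem{eg} G. A. El and R. H. J. Grimshaw, Chaos \textbf{12}, 1015 (2002).
\bibitem{hk} Y. Hiraoka and Y. Kodama, ``Normal form and solitons,'' arXiv:nlin/0206021.
\bibitem{gp73} A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP \textbf{38}, 291
(1974).
\bibitem{gkm} A. V. Gurevich, A. L. Krylov, and N. G. Mazur, Sov. Phys. JETP \textbf{68},
966 (1989).
\bibitem{gp87} A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP \textbf{66}, 490
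(1987).
\bibitem{whitham} G. B. Whitham, Proc. R. Soc. London A \textbf{283}, 238 (1965).
\bibitem{ffm} H. Flaschka, M. G. Forest, and D. W. McLaughlin, Commun. Pure Appl. Math.
\textbf{33}, 739 (1980).
\bibitem{ll} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. \textbf{36}, 253,
571, 809 (1983).
\bibitem{gardner} A. M. Kamchatnov, Y.-H. Kuo, T.-C. Lin, T.-L. Horng, S.-C. Gou,
R. Clift, G. A. El, and R. H. J. Grimshaw, Phys. Rev. E \textbf{86}, 036605 (2012).
\bibitem{tsarev} S. P. Tsarev, Sov. Math. Dokl. \textbf{31}, 488 (1985).
\bibitem{gke} A. V. Gurevich, A. L. Krylov, and G. A. El, Sov. Phys. JETP \textbf{74}, 957
(1992).
\end{thebibliography}

\end{document}
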